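\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\twr}{twr}

\begin{document}
\title{A tournament proof of the Erd\H{o}s--Hajnal bound for $r_4(6,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(s,n)$ be the least $N$ for which every $K_s^{(k)}$-free $k$-graph on $N$ vertices has $n$ independent vertices. Du, Hu, Liu and Wang recently showed that $r_4(6,n)\ge 2^{2^{cn}}$ for an absolute constant $c>0$, which settles the case $s=k+2$ of a conjecture of Erd\H{o}s and Hajnal. In this paper, we give a simpler, self-contained proof. We modify their construction so that its only input is a tournament with no large transitive subtournament, and we analyze it directly on a binary tree. The argument gives the explicit bound $r_4(6,8t)>2^{2^t}$ for every $t\ge1$.
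\end{abstract}

\section{Introduction}

A $k$-graph $H$ is a hypergraph whose edges all have $k$ vertices. A set of vertices is independent if it contains no edge, and $\alpha(H)$ is the largest size of such a set. We write $K_s^{(k)}$ for the complete $k$-graph of order $s$. The Ramsey number $r_k(s,n)$ is the least $N$ such that $\alpha(H)\ge n$ for every $K_s^{(k)}$-free $k$-graph $H$ of order $N$.

Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. A theorem of Erd\H{o}s and Rado \cite{ER} gives $r_k(s,n)\le\twr_{k-1}(n^{O(1)})$ when $s>k\ge4$ are fixed. In 1972, Erd\H{o}s and Hajnal predicted a lower bound of the same height.

\begin{conjecture}[Erd\H{o}s and Hajnal \cite{EH}]\label{conj}
If $s>k\ge4$ are fixed, then $r_k(s,n)\ge\twr_{k-1}(\Omega(n))$.
\end{conjecture}

Their stepping-up method (see \cite{GRS}) proves this for $r_4(7,n)$. Conlon, Fox and Sudakov \cite{CFS} covered the range $s\ge\lceil 5k/2\rceil-3$. The range $s\ge k+3$ is due to Mubayi and Suk \cite{MS1} and, independently, to Conlon, Fox and Sudakov. For $r_4(5,n)$, Du, Hu, Liu and Wang \cite{DHLW2} found the first double-exponential lower bound, which Fan, Li, Lin and Ning \cite{FLLN} improved. For $r_4(6,n)$, Mubayi and Suk \cite{MS2} obtained the lower bound $\twr_3(\Omega(n^{1/5}))$. Du, Hu, Liu and Wang raised the exponent $1/5$ to $1/2$ in \cite{DHLW1}, and then to the conjectured value $1$ in \cite{DHLW3}.
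\smallskip

In this paper, we give a simpler proof of this last result, with an explicit constant.

\begin{theorem}\label{main}
We have $r_4(6,8t)>2^{2^t}$ for every integer $t\ge1$. In particular, $r_4(6,n)\ge2^{2^{n/16}}$ for all $n\ge5$.
\end{theorem}

Our construction is a modification of the one in \cite{DHLW3}. We also keep the plan of that paper, which is to split a clique at its first differing digit and to show that an independent set branches at most once. There are two simplifications.

First, the proof in \cite{DHLW3} needs a coloring of pairs in which every large set contains a prescribed ordered pattern. It comes from a probabilistic argument with partial Steiner systems, as in \cite{DHLW1}. We change two of the three edge rules so that any cyclic triangle in a tournament will serve, and the one-line count of Erd\H{o}s and Moser \cite{EM} is then enough. The use of cyclic triangles as edges goes back to the lower bound for $r_3(4,n)$ in \cite{EH}.

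Second, we work with the binary tree spanned by a vertex set, in place of its $\delta$-sequence. This is a known view of stepping-up; see, for example, He, Nie, Wigderson and Yu \cite{HNWY}. Our rules treat left and right alike, so there are no mirror cases and no subsequences or local extrema to keep track of. Each possible shape of a clique is ruled out by comparing two chains in the tree.

Mubayi and Suk \cite[Lemma~2.1]{MS2} proved that $r_k(s,2kn)>2^{r_{k-1}(s-1,n)-1}$ whenever $k\ge5$ and $n\ge s\ge k+1$. As noted in \cite{DHLW3}, induction on $k$ therefore carries Theorem~\ref{main} to the case $s=k+2$ of Conjecture~\ref{conj}.

\begin{corollary}[Du, Hu, Liu and Wang \cite{DHLW3}]
If $k\ge4$ is fixed, then $r_k(k+2,n)\ge\twr_{k-1}(\Omega(n))$.
\end{corollary}

\section{Properties of the stepping-up tree}

Let $V=\{0,1\}^D$ be the set of binary words of length $D$. For binary words $a,b$ of any lengths, we say that $b$ is \emph{below} $a$ if $b$ begins with $a0$ or with $a1$. Accordingly, $b$ lies on the left or the right \emph{side} of $a$. A \emph{node} of a nonempty set $S\subseteq V$ is a word that has members of $S$ on both sides. Let $T(S)$ be the set of nodes of $S$.
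\medskip

\textbf{Property I.} Under the relation ``below'', $T(S)$ is a rooted binary tree with $|S|-1$ nodes.
\medskip

Indeed, a singleton has no nodes. If $|S|\ge2$, the longest common prefix of $S$ is the root. Its two sides divide $S$ into nonempty sets $S_0,S_1$, and the nodes on these sides form $T(S_0)$ and $T(S_1)$. The property follows by induction.

We call $(a;b,c)$ a \emph{fork} if $b$ and $c$ lie on opposite sides of $a$. We call $(a,b,c)$ a \emph{chain} if $b$ is below $a$ and $c$ is below $b$. The chain is \emph{straight} if $b$ lies on the same side of $a$ as $c$ does of $b$, and \emph{bent} otherwise. For instance, $(a,a0,a00)$ is straight and $(a,a0,a01)$ is bent. By Property I, the tree of a $4$-set is a fork or a chain.
\medskip

\textbf{Property II.} Every fork or chain in $T(S)$ equals $T(e)$ for some $4$-set $e\subseteq S$.
\medskip

For a fork $(a;b,c)$, take one member of $S$ on each side of $b$ and one on each side of $c$. For a chain $(a,b,c)$, take one on each side of $c$, one on the side of $b$ away from $c$, and one on the side of $a$ away from $b$. In both cases $a,b,c$ are the three nodes of the chosen set.

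\section{The lower bound for $r_4(6,n)$}

The construction starts from the following classical fact.

\begin{lemma}[Erd\H{o}s and Moser \cite{EM}]\label{tour}
For every integer $t\ge1$, there is a tournament on $2^t$ vertices in which any $2t+1$ vertices contain a cyclic triangle.
\end{lemma}

\begin{proof}
A set with no cyclic triangle is transitive, so it can be listed with each vertex beating all later ones. In a uniformly random tournament, the expected number of such lists of length $2t+1$ is less than $(2^t)^{2t+1}2^{-\binom{2t+1}{2}}=1$.
\end{proof}

Put $D=2^t$ and fix such a tournament on $\{0,1,\ldots,D-1\}$, the set of possible lengths of nodes. For nodes $a,b$ of different lengths, we write $a\to b$, and say that $a$ \emph{beats} $b$, if the length of $a$ beats the length of $b$. The following chains and forks, and no others, are called \emph{good}:
\begin{enumerate}
\item[\textbf{(i)}] a straight chain whose nodes form a cyclic triangle;
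\item[\textbf{(ii)}] a bent chain $(a,b,c)$ with $a\to b$, $b\to c$ and $a\to c$;
\item[\textbf{(iii)}] a fork $(a;b,c)$ in which $a$ beats at most one of $b,c$.
\end{enumerate}
Let $H$ be the $4$-graph on $V=\{0,1\}^D$ whose edges are the $4$-sets $e$ for which $T(e)$ is good.\footnote{To compare with \cite{DHLW3}, call a pair blue when its upper node wins. Rule (iii) is unchanged. That paper allows only one of the two cyclic orientations in (i), and does not require $a\to b$ in (ii). This extra arc is what lets us allow both orientations.} By Property II, all chains and forks in the tree of a clique are good, and none in the tree of an independent set is good.

\subsection{$H$ contains no $K_6^{(4)}$}

Rules \textbf{(i)} and \textbf{(ii)} have a common consequence.
\begin{itemize}
\item[$(*)$] In a good chain, the top node beats at least one of the other two, and the middle node beats exactly one of the other two.
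\end{itemize}

Suppose that $P$ is a clique with six vertices, and let $a$ be the root of $T(P)$. If $P$ has three members on each side of $a$, then each side carries two nodes, which form a chain with $a$. By $(*)$, $a$ beats a node on each side. The resulting fork violates \textbf{(iii)}.

Hence some $4$-set $e\subseteq P$ lies on one side of $a$. Write $T(e)=\{b,c,d\}$, with root $b$. Applying $(*)$ to the chains $(a,b,c)$ and $(a,b,d)$, we see that $b$ beats both of $c,d$ if $a\to b$, and neither if $b\to a$. In particular, $b,c,d$ do not form a cyclic triangle, so $T(e)$ is not a straight chain.

If $T(e)$ is a fork, then one of $(a,b,c)$ and $(a,b,d)$ is bent, so $a\to b$ by \textbf{(ii)}. Thus $b$ beats both $c$ and $d$, contrary to \textbf{(iii)}.

If $T(e)$ is a bent chain $(b,c,d)$, then $d$ lies on the left of one of $b,c$ and on the right of the other. So one of $(a,b,d)$ and $(a,c,d)$ is bent and the other is straight. By \textbf{(ii)}, the bent one and $T(e)$ together show that $d$ loses to all of $a,b,c$. The straight one is therefore not cyclic, contrary to \textbf{(i)}.

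Thus no such $P$ exists.

\subsection{$\alpha(H)<8t$}

Let $Q$ be an independent set with $|Q|\ge2$. Call a node of $T(Q)$ \emph{branching} if it has two children in $T(Q)$. A branching node $a$ beats every node of $T(Q)$ below it, because that node lies in a fork with top $a$, and this fork is not good.

Suppose that a branching node $b$ lies below a branching node $a$. One of the two children $c$ of $b$ makes $(a,b,c)$ bent. Since $a\to b$, $b\to c$ and $a\to c$, this chain is good, which is impossible. Hence the tree does not branch again below its first branching node, if it has one. It follows that $T(Q)$ is covered by at most two paths going down from the root.

Take one of these paths. Label each node left or right according to the side on which the path continues, and give the last node both labels. Any three nodes with a common label form a straight chain. This chain is not good, so it is not a cyclic triangle. The nodes of the path have distinct lengths, so Lemma~\ref{tour} shows that each label is used at most $2t$ times. The path thus has at most $4t-1$ nodes, and Property I gives
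\[
|Q|=|T(Q)|+1\le2(4t-1)+1<8t.
\]

\begin{proof}[Proof of Theorem~\ref{main}]
The $4$-graph $H$ has $2^{2^t}$ vertices, contains no $K_6^{(4)}$, and satisfies $\alpha(H)<8t$. Hence $r_4(6,8t)>2^{2^t}$. For $n\ge8$, take $t=\lfloor n/8\rfloor\ge n/16$ to obtain $r_4(6,n)\ge r_4(6,8t)>2^{2^{n/16}}$. For $5\le n\le7$, we trivially have $r_4(6,n)>4>2^{2^{n/16}}$.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by an AI system. No step relies on computation.

\end{document}
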